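\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that $T$-invariants separate\\
$\mathbb{Z}/2\mathbb{Z}$-pure global knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Fiedler's theorem that $T$-invariants separate the
$\Z/2\Z$-pure global knots in $T^2\times\R$. For two homologous knots with at
most $c$ crossings, one explicit Gauss diagram formula of degree at most $2c$
suffices.

We also show that two further statements of Fiedler's paper are false.
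$T$-invariants can change under an isotopy which is not pure, and the
degree $c$ does not suffice for the separation.
\end{abstract}

\section{Introduction and main results}

Let $T^2=\R^2/\Z^2$ have coordinates $(t,y)$, and let $v=\partial/\partial y$.
We describe oriented knots in $T^2\times\R$ by their diagrams on $T^2$.
Splitting a knot $K$ at a crossing $p$ gives two oriented loops $K_p^+$ and
$K_p^-$. The following notions are due to Fiedler \cite{F}.

The knot $K$ is {\em global} if its projection is transversal to $v$ and
oriented so that $t$ increases. A global knot is {\em $\Z/2\Z$-pure}, or simply
{\em pure}, if its class $[K]\in H_1(T^2;\Z)$ is primitive and all the loops
$K_p^\pm$ are non-zero in
\[
G=\bigl(H_1(T^2;\Z)/\langle[K]\rangle\bigr)\otimes\Z/2\Z\cong\Z/2\Z .
\]
The last condition means that the intersection numbers $[K_p^\pm]\cdot[K]$ are
odd. A {\em pure isotopy} is an isotopy through pure global knots. The word
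``isotopy'' alone always means ambient isotopy.

The {\em $T$-invariants} of finite type are the Gauss diagram formulas which
are preserved by pure isotopies (see Definition~\ref{d:T}), together with an
invariant of degree $0$ which determines $[K]$. Our aim is the separation
theorem (\cite{F}, Theorem~1.1), which we prove in the following form.

\begin{theor}\label{t:main}
Any two non-isotopic $\Z/2\Z$-pure global knots $K,K'$ in $T^2\times\R$ are
separated by a $T$-invariant. More precisely, if $[K]=[K']$ and both knots have
at most $c$ crossings, then $T(K)\neq T(K')$ for a $T$-invariant $T$ of finite
type and of degree at most $2c$.
\end{theor}

\subsection{The proof and earlier work}

The only earlier proof known to us is the one in \cite{F}, sect.~4. We keep its
plan: the Gauss diagram determines the knot, and the invariants determine the
reduced Gauss diagram. In \cite{F} both steps rest on a description of the shape
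of all pure diagrams, obtained by a case analysis. The knot is then rebuilt two
crossings at a time, and the writhes are recovered by further arguments.

We need no such description. For the first step, the Gauss diagram determines
the knot up to Dehn twists along $[K]$, and one inequality excludes these
twists. For the second step, we write down a formula which recognizes a given
reduced diagram together with its writhes. No result of \cite{F} is used.

The recovery of a surface from a Gauss diagram is Carter's construction
\cite{C}. The second step is closest to the work of Merkov \cite{Me} and
Mostovoy \cite{Mo}, who separate doodles by counting subdiagrams in the manner
of \cite{G-P-V}. In particular, \cite{Mo} already merges adjacent chords and
solves the relation coming from the second Reidemeister move by the series of
the Magnus expansion (see \cite{M-K-S}). What we add is the choice of the
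weights $\varphi_k$ in sect.~3. It makes the invariants triangular, so that
neither signs nor symmetries of diagrams have to be discussed.

\subsection{Two statements which cannot be kept}

Theorem~3.1 of \cite{F}, which is called the main result there, asserts that
$T$-invariants agree on isotopic pure global knots even if the isotopy is not
pure. Theorem~4.1 of \cite{F} refines the separation theorem. It asserts that
the particular invariants $T_K(D;\emptyset)$ of degree at most $c$ are
sufficient. We do not prove these two assertions, because both are false.

\begin{theor}\label{t:false}
Let $G=\Z/2\Z$.
\begin{enumerate}
\item[A)] There are two isotopic pure global knots on which an invariant
$T_K(D;\emptyset)$ takes different values.
\item[B)] There are two homologous, non-isotopic pure global knots with four
crossings on which all the invariants $T_K(D;\emptyset)$ agree, and so do all
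the $T$-invariants of Definition~\ref{d:T} of degree at most $5$.
\end{enumerate}
\end{theor}

Thus equality of all $T$-invariants proves that two pure knots are isotopic,
but a difference in general proves only that no pure isotopy joins them. When
the number of crossings is bounded, a criterion in both directions survives
(Corollary~\ref{c:iff}).

Theorem~\ref{t:main} is proved in sect.~2--4. Sect.~5 and~6 contain the
examples for Theorem~\ref{t:false} and are not needed for that proof.

\section{Gauss diagrams of pure knots}

A {\em Gauss diagram} is an oriented circle with finitely many signed arrows,
whose endpoints are distinct, up to orientation preserving homeomorphism. It
need not come from a knot on $T^2$. We write $|A|$ for the number of arrows of
$A$. In the Gauss diagram $\Gamma(K)$ of a knot, each arrow goes from an
undercrossing to the overcrossing, and its sign is the writhe $w(p)$. For a pure
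knot all arrows have the same marking in $G$, so we omit the markings.

\begin{defin}
An arrow $q$ {\em follows} an arrow $p$ if the next endpoint after the tail of
$p$ is the tail of $q$, and the next endpoint after the head of $p$ is the head
of $q$. If moreover their signs are opposite, then $p,q$ form a {\em cancelling
pair}. A Gauss diagram without cancelling pairs is {\em reduced}.
\end{defin}

The first lemma is an observation of Fiedler.

\begin{lem}\label{l:moves}
In a generic pure isotopy, the Gauss diagram changes only by insertions and
deletions of cancelling pairs.
\end{lem}

\begin{proof}
Since $t$ increases along the knot, the projection has no cusps and no
tangencies of oppositely directed branches. A triple point would cut the knot
into three loops, each of which is a loop $K_p^\pm$ for one of the three
crossings involved. All three would be non-zero in $G\cong\Z/2\Z$, whereas their
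sum $[K]$ is zero in $G$. Only tangencies of equally directed branches remain,
and these create or destroy a cancelling pair.
\end{proof}

\begin{lem}\label{l:discs}
If a pure knot $K$ has a crossing, then the complement of a regular
neighbourhood $N$ of its projection consists of discs.
\end{lem}

\begin{proof}
The surface $N$ is connected, and it is not planar because
$[K_p^+]\cdot[K]\neq0$. If it has $b$ boundary circles, then $\chi(N)\le-b$. So
the complementary surface has Euler characteristic at least $b$. It has at most
$b$ components, each with non-empty boundary. Hence they are all discs.
\end{proof}

\begin{lem}\label{l:reduce}
If $K$ is pure, then each cancelling pair of $\Gamma(K)$ can be deleted by a
pure isotopy.
\end{lem}

\begin{proof}
Let $q$ follow $p$, with $w(q)=-w(p)$. Two edges of the projection run from $p$
to $q$: an edge $e$ which is the upper branch at both ends, and an edge $e'$
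which is the lower branch at both ends. The corner between them at $p$ is on the
left of $e$ if and only if $w(p)=1$. The corner between them at $q$ is on the
left of $e$ if and only if $w(q)=-1$. So both corners are on the same side, and
one boundary circle of $N$ runs along $e$ and $e'$ only. By
Lemma~\ref{l:discs}, $e\cup e'$ bounds a disc whose interior misses the
projection. We push $e$ across this disc, parallel to $v$. The knot remains
global, and the other crossings keep the classes of their loops.
\end{proof}

\begin{lem}\label{l:rigid}
Pure knots $K,K'$ with $[K]=[K']$ and $\Gamma(K)=\Gamma(K')$ are isotopic.
\end{lem}

\begin{proof}
If there are no crossings, the projections are homotopic essential simple
closed curves, and hence isotopic. Assume that $K$ has a crossing $p$.

The Gauss diagram gives the projection as an abstract graph, and the directions
and signs of the arrows give the cyclic order of the edges at each vertex. So
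there is an orientation preserving homeomorphism between the regular
neighbourhoods which carries one knot diagram to the other. By
Lemma~\ref{l:discs} it extends to a homeomorphism $h$ of $T^2$.

Let $u=[K_p^+]$. The map $h_*$ preserves $[K]$ and the intersection form, so
$(h_*u-u)\cdot[K]=0$. Since $[K]$ is primitive, $h_*u-u=l[K]$ with $l\in\Z$. Let
$\deg$ denote the integral of $dt$ over a homology class. As $t$ increases along
both loops at any crossing of $K$ or $K'$, we have
\begin{equation}\label{e:deg}
0<\deg u<\deg[K],\qquad 0<\deg h_*u<\deg[K].
\end{equation}
Therefore $l=0$. Thus $h_*$ fixes the independent classes $u$ and $[K]$, and it
is the identity. A homeomorphism of $T^2$ which acts trivially on homology is
isotopic to the identity (\cite{F-M}, Theorem~2.5). Hence $K$ and $K'$ are
isotopic.
\end{proof}

\section{Construction of the invariants $T_A$}

\begin{defin}\label{d:T}
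Let $f$ be an integer valued function on Gauss diagrams which vanishes on those
with more than $d$ arrows. The sum
\[
T(C)=\sum_{B\subset C}f(B)
\]
over all subsets of the arrows of $C$ is a {\em Gauss diagram formula of degree
at most $d$}. We write $T(K)$ for $T(\Gamma(K))$. If $T(K)$ is preserved by pure
isotopies, then $T$ is a {\em $T$-invariant of finite type}.
\end{defin}

These are the invariants $T_K(\emptyset;c(\emptyset))$ of \cite{F},
Definitions~3.3 and~3.4. Deleting a cancelling pair $p,q$ from $C$ removes from
the sum the subsets which contain $p$ or $q$. These fall into triples $B$,
$B\setminus p$, $B\setminus q$ with $p,q\in B$. So, by Lemma~\ref{l:moves}, $T$
is a $T$-invariant as soon as
\begin{equation}\label{e:R2}
f(B)+f(B\setminus p)+f(B\setminus q)=0
\end{equation}
for every Gauss diagram $B$ and every cancelling pair $p,q$ in $B$.

\begin{exam}\label{x:D}
Let $D$ be a diagram without signs in which no arrow follows another. Let $f(B)$
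be the product of the signs of $B$ if $B$ without its signs is $D$, and $0$
otherwise. Then \eqref{e:R2} holds. The result is Fiedler's invariant
$T_K(D;\emptyset)$.
\end{exam}

We now choose the weights. In $\Z[[z]]$ let $\bar z=(1+z)^{-1}-1=-z/(1+z)$. For
$k\ge1$ and $a,b\ge0$, let
\[
\varphi_k(a,b)=\text{the coefficient of $z^{2k}$ in }(1+z)^k\,z^a\,\bar z^{\,b}.
\]

\begin{lem}\label{l:phi}
\leavevmode
\begin{enumerate}
\item $\varphi_k(a+1,b+1)+\varphi_k(a+1,b)+\varphi_k(a,b+1)=0$.
\item If $a+b>2k$, then $\varphi_k(a,b)=0$.
\item If $a+b\le k$, then $\varphi_k(a,b)=0$, except that $\varphi_k(k,0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from $z\bar z+z+\bar z=0$. The series in the definition equals
$(-1)^bz^{a+b}(1+z)^{k-b}$, which gives part~2. If $a+b\le k$, this series is a
polynomial of degree $k+a$. The degree is less than $2k$ unless $(a,b)=(k,0)$,
and in that case the leading coefficient is $1$.
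\end{proof}

In a Gauss diagram $B$, each arrow follows at most one arrow and is followed by
at most one. The relation has no cycle, since otherwise all the endpoints on the
circle would be tails. So the arrows fall into maximal chains, which we call
{\em bundles}. Shrinking each bundle to one arrow without sign gives the
{\em skeleton} $S(B)$. Three facts are immediate:
\begin{itemize}
\item $B$ is determined by $S(B)$ and the sequence of signs in each bundle;
\item if $q$ follows $p$, then deleting one of $p,q$ shortens their bundle, and
changes neither the other bundles nor the skeleton;
\item in a reduced diagram, all arrows of a bundle have the same sign.
\end{itemize}
An {\em isomorphism} of skeleta is a bijection of the arrows which preserves the
cyclic order of the tails and heads.

\begin{defin}
Let $A$ be a reduced Gauss diagram, and let $k_e$ be the number of arrows in a
bundle $e$ of $A$. We set
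\[
f_A(B)=\sum_{\iota}\ \prod_{e}\varphi_{k_e}(a_e,b_e),
\qquad T_A(C)=\sum_{B\subset C}f_A(B).
\]
Here $\iota$ runs over the isomorphisms $S(A)\to S(B)$, and $e$ over the bundles
of $A$. The bundle $\iota(e)$ of $B$ has $a_e$ arrows of the same sign as $e$,
and $b_e$ arrows of the opposite sign. If $A$ has no arrows, then $T_A=1$.
\end{defin}

\begin{exam}
If $A$ is a single positive arrow, then $T_A(K)$ is the number of positive
crossings plus the sum of $w(p)w(q)$ over all pairs of intersecting arrows.
\end{exam}

\begin{propo}\label{p:TA}
$T_A$ is a $T$-invariant of finite type, of degree at most $2|A|$. If $C$ is a
Gauss diagram with $|C|\le|A|$, then $T_A(C)\neq0$ if and only if $C=A$.
\end{propo}

\begin{proof}
Let $p,q$ be a cancelling pair in $B$. The diagrams $B$, $B\setminus p$,
$B\setminus q$ have the same skeleton and differ in one bundle only. For each
$\iota$, the three products add up to zero by part~1 of Lemma~\ref{l:phi}. This
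is \eqref{e:R2}. By part~2, $f_A(B)=0$ if $|B|>2|A|$.

Let $|C|\le|A|$, and consider a non-zero product in $T_A(C)$. By part~3, we have
$a_e+b_e\ge k_e$ for all $e$. On the other hand,
\[
\sum_e(a_e+b_e)=|B|\le|C|\le|A|=\sum_ek_e .
\]
So equality holds everywhere, and part~3 gives $(a_e,b_e)=(k_e,0)$ for all $e$.
Hence $C=B=A$, and the product is equal to $1$. Conversely, if $C=A$, then the
identity of $S(A)$ gives such a product.
\end{proof}

\section{The invariants $T_A$ separate pure knots}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $[K]\neq[K']$, the invariant of degree $0$ separates the knots. Let
$[K]=[K']$. By Lemma~\ref{l:reduce} we may assume that $A=\Gamma(K)$ and
$A'=\Gamma(K')$ are reduced, since this changes neither the knot types nor the
$T$-invariants. By symmetry, let $|A'|\le|A|\le c$. The knots are not isotopic,
so $A'\neq A$ by Lemma~\ref{l:rigid}. Proposition~\ref{p:TA} gives
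$T_A(K)\neq0=T_A(K')$, and $T_A$ has degree at most $2c$.
\end{proof}

\begin{cor}\label{c:iff}
Let $K$ be a pure knot with at most $c$ crossings. There is a $T$-invariant $T$
of degree at most $2c$ with the following property. A pure knot $K'$ with
$[K']=[K]$ and at most $c$ crossings is isotopic to $K$ if and only if
$T(K')=T(K)$.
\end{cor}

\begin{proof}
Let $\mathcal R$ be the finite set of reduced diagrams with at most $c$ arrows
which come from pure knots of class $[K]$. Each of them determines a knot type,
by Lemma~\ref{l:rigid}. If $\mathcal R$ is ordered by the number of arrows, the
matrix $(T_A(C))_{A,C\in\mathcal R}$ is triangular with non-zero diagonal. So
some integral combination $T$ of the $T_A$ takes one non-zero value on all the
elements of $\mathcal R$ which have the knot type of $K$, and vanishes on the
others. Lemma~\ref{l:reduce} completes the proof.
\end{proof}

\noindent{\bf Remarks.}
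\begin{enumerate}
\item Unlike $T_A$, the invariant in the corollary is not explicit. Its
coefficients depend on which elements of $\mathcal R$ represent $K$.
\item We have used the vector field of \cite{F}, sect.~4. Any other fixed smooth
field on $T^2$ without zeros and limit cycles would do. Its orbits are either
all closed or, by Denjoy's theorem, those of an irrational linear flow up to
homeomorphism. In both cases there is an invariant transverse measure of full
support. It defines a homomorphism $\deg:H_1(T^2;\Z)\to\R$ which satisfies
\eqref{e:deg}.
\item Primitivity of $[K]$ is part of Definition~4.1 of \cite{F}. The
introduction of \cite{F} asks only that $G\cong\Z/2\Z$, which is equivalent.
Indeed, $[K]$ is then an odd multiple of a primitive class, and this class is
also zero in $G$. By purity, the projection lifts to a simple closed curve in
the double cover defined by $G$. So the multiple is $\pm1$.
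\end{enumerate}

\section{$T$-invariants can change under an isotopy which is not pure}

We prove Theorem~\ref{t:false} A). Let $K_0$ be the curve $y=-t/4$. It has class
$(4,-1)$ and no crossings. Near $t=0$ it consists of four strands, through the
points $y=j/4$ for $j=1,\dots,4$. The knot runs through them in the cyclic order
$4,3,2,1$. In a thin rectangle which meets these strands, we insert the braid
word
\[
W=X\,\sigma_2^{2}\,X^{-1}\sigma_2^{-2},\qquad\text{where}\quad
X^{\pm1}=\sigma_3\sigma_1^{-1}\sigma_2^{\pm2}\sigma_1\sigma_3^{-1}.
\]
In $\sigma_i$ the strand in position $i$ passes over the one in position $i+1$.
We obtain a global knot $K_1$ with $16$ crossings.

\medskip\noindent{\bf Claim 1.} {\it $K_1$ is isotopic to $K_0$, even through
global knots.}

Let $\delta=\sigma_3\sigma_2$. The braid relations give
$X=\delta\sigma_1^2\delta^{-1}$ and $\sigma_2=\delta\sigma_3\delta^{-1}$. Since
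$\sigma_1$ and $\sigma_3$ commute, $W$ is the trivial braid.

\medskip\noindent{\bf Claim 2.} {\it $K_1$ is pure.}

We number the crossings in the order of the letters of $W$. The strands which
meet at them are the following.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|*{16}{c}}
\text{crossing}&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\text{over}    &3&2&1&4&2&3&2&3&3&2&4&1&2&3&3&2\\
\text{under}   &4&1&4&1&1&4&3&2&4&1&1&4&1&4&2&3
\end{array}
\]
A loop at a crossing of the strands $i$ and $j$ has degree $\pm(i-j)$ modulo
$4$. In the table $i-j$ is always odd. So each loop has odd intersection number
with $(4,-1)$.

\medskip\noindent{\bf Claim 3.} {\it No two arrows of $\Gamma(K_1)$ have both
adjacent heads and adjacent tails.}

Write $O_p$ for the head and $U_p$ for the tail of the arrow $p$. The Gauss
diagram is the cyclic word formed by the rows
\[
\begin{array}{ll}
\text{strand 4:}&U_1\,U_3\,O_4\,U_6\,U_9\,O_{11}\,U_{12}\,U_{14}\\
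\text{strand 3:}&O_1\,O_6\,U_7\,O_8\,O_9\,O_{14}\,O_{15}\,U_{16}\\
\text{strand 2:}&O_2\,O_5\,O_7\,U_8\,O_{10}\,O_{13}\,U_{15}\,O_{16}\\
\text{strand 1:}&U_2\,O_3\,U_4\,U_5\,U_{10}\,U_{11}\,O_{12}\,U_{13}.
\end{array}
\]
The pairs with adjacent heads and those with adjacent tails are, respectively,
\begin{gather*}
\{1,6\},\ \{8,9\},\ \{9,14\},\ \{14,15\},\ \{2,5\},\ \{5,7\},\ \{10,13\};\\
\{1,3\},\ \{6,9\},\ \{12,14\},\ \{4,5\},\ \{5,10\},\ \{10,11\},\ \{1,13\}.
\end{gather*}
No pair is in both lists.

\medskip
Let $D$ be $\Gamma(K_1)$ without its signs. By Claim~3 it is allowed in
Example~\ref{x:D}. The knot $K_1$ has eight crossings of each sign, so
\[
T_{K_1}(D;\emptyset)=1,\qquad T_{K_0}(D;\emptyset)=0 .
\]
This proves Theorem~\ref{t:false} A). \qed

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item The invariant $T_A$ with $A=\Gamma(K_1)$ also takes different values on
$K_0$ and $K_1$.
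\item No pure isotopy joins $K_0$ to $K_1$. This answers in the negative a
question left open in the introduction of \cite{F}.
\item No arrow of $\Gamma(K_1)$ is adjacent to the arrow $1$ at both ends. So
the description of pure diagrams by bunches of arrows (\cite{F}, Lemma~4.1) does
not cover $K_1$.
\item The proofs of non-invertibility in \cite{F} use Theorem~3.1 of that paper,
and so they need an additional argument. We make no claim about their
conclusions.
\end{enumerate}

\section{The degree $c$ is not sufficient}

We prove Theorem~\ref{t:false} B). The map
$(t,y,r)\mapsto(t,e^{r+2\pi iy})$ identifies $T^2\times\R$ with
$S^1\times(\mathbb C\setminus0)$. Consider two motions of the pair of points
$\{-1,1\}$. The motion $\tau$ is the rotation by $\pi$, and it gives no crossing.
In the motion $x$, the point $1$ is fixed, while the point $-1$ goes once around
$0$ inside the unit disc, with increasing argument. Each of $x$ and $x^{-1}$
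gives one crossing at which the moving point is below, and the two writhes are
opposite.

For integers $k_1,k_2,k_3$ with even sum, let $K(k_1,k_2,k_3)$ be the closure of
\[
x^{k_1}\tau\,x^{k_2}\tau\,x^{k_3}\tau .
\]
Its class is $(2,k_1+k_2+k_3+3)$, and all the loops at its crossings have
degree~$1$. So it is pure, and the quotient $G$ is the same for all these knots.
Its Gauss diagram is
\begin{equation}\label{e:word}
U_1\,O_2\,U_3\,O_1\,U_2\,O_3,
\end{equation}
where now $U_i$ and $O_i$ stand for the tails and the heads of all the arrows
from $x^{k_i}$, in the same order. Our examples are
\[
K=K(2,1,-1),\qquad K'=K(1,2,-1).
\]

\begin{lem}
$K$ and $K'$ are not isotopic.
\end{lem}

\begin{proof}
Add $S^1\times0$ as a middle strand. Then $x$ and $\tau$ become the $3$-braids
$\sigma_1^2$ and $\sigma_1\sigma_2\sigma_1$. Closed braids which are isotopic as
oriented links in the solid torus come from conjugate braids (\cite{K-T},
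Theorem~2.1). So it is enough to show that our two braids are not conjugate.

The quotient of $B_3$ by its centre is the free product
$\langle s\mid s^2\rangle*\langle u\mid u^3\rangle$, where $s=\tau$ and
$u=\sigma_1\tau$. In it,
\[
x^2\tau=usususu,\qquad x\tau=usu,\qquad x^{-1}\tau=su^{-1}su^{-1}s .
\]
With $R=us$ and $L=u^{-1}s$, the two braids become $R^3LRL^2$ and $RLR^3L^2$.
These words are cyclically reduced, and they are not cyclic permutations of each
other. Hence they are not conjugate (\cite{M-K-S}, sect.~4.1).
\end{proof}

\begin{lem}\label{l:five}
$T(K)=T(K')$ for each $T$-invariant of Definition~\ref{d:T} of degree at
most~$5$.
\end{lem}

\begin{proof}
We use repeatedly that a polynomial is zero if it vanishes at all non-negative
integer points with even sum of coordinates.

Replace $x^{k_i}$ by $x^{a_i}x^{-b_i}$, where $a_i,b_i\ge0$ and $a_i-b_i=k_i$.
This is a pure isotopy. A subdiagram of the new Gauss diagram is determined by
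the numbers $\alpha_i$ and $\beta_i$ of arrows which it takes from $x^{a_i}$ and
$x^{-b_i}$. So the value of $T$ is a fixed linear combination of the products
$\prod_i\binom{a_i}{\alpha_i}\binom{b_i}{\beta_i}$ with
$\sum_i(\alpha_i+\beta_i)\le5$. This polynomial does not change when $a_i$ and
$b_i$ both increase by $1$. Hence
\[
T(K(k_1,k_2,k_3))=P(k_1,k_2,k_3)
\]
for a polynomial $P$ of degree at most $5$.

The diagram \eqref{e:word} is unchanged by cyclic permutations of the $k_i$, and
therefore so is $P$. For $k_3=0$ the diagram reads $U_2U_1O_2O_1$. Taking
$k_1,k_2\ge0$, we get the identity $P(k_1,k_2,0)=P(k_1+k_2,0,0)$. It follows that
\[
Q=P(k_1,k_2,k_3)-P(k_2,k_1,k_3)
\]
is an alternating polynomial which vanishes for $k_3=0$. So $Q$ is divisible by
\[
k_1k_2k_3(k_1-k_2)(k_2-k_3)(k_3-k_1),
\]
which has degree $6$. Thus $Q=0$, and $T(K)-T(K')=Q(2,1,-1)=0$.
\end{proof}

If $D$ has at most five arrows, then $T_K(D;\emptyset)=T_{K'}(D;\emptyset)$ by
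Lemma~\ref{l:five}. If $D$ has more arrows, both values are zero, because the
knots have only four crossings. This proves Theorem~\ref{t:false} B). \qed

\medskip\noindent{\bf Remark.}
Doodles on the sphere with at most $c$ crossings are separated by subdiagrams
with at most $c+1$ arrows \cite{Mo}. The example shows that, for $G=\Z/2\Z$, the
bound $2c$ in Theorem~\ref{t:main} cannot be replaced by $c+1$ either. We do not
know the best bound.

\begin{thebibliography}{M-K-S}

\bibitem[C]{C} J.~S.~Carter: {\em Classifying immersed curves}, Proc. Amer.
Math. Soc. 111 (1991), 281--287.

\bibitem[F-M]{F-M} B.~Farb, D.~Margalit: {\em A primer on mapping class groups},
Princeton University Press (2012).

\bibitem[F]{F} T.~Fiedler: {\em Global knot theory in $F^2\times\R$},
arXiv:math/0012087 (2000).

\bibitem[G-P-V]{G-P-V} M.~Goussarov, M.~Polyak, O.~Viro: {\em Finite type
invariants of classical and virtual knots}, Topology 39 (2000), 1045--1068.

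\bibitem[K-T]{K-T} C.~Kassel, V.~Turaev: {\em Braid groups}, Graduate Texts in
Mathematics 247, Springer (2008).

\bibitem[M-K-S]{M-K-S} W.~Magnus, A.~Karrass, D.~Solitar: {\em Combinatorial
group theory}, Interscience (1966).

\bibitem[Me]{Me} A.~B.~Merkov: {\em Vassiliev invariants classify plane curves
and doodles}, Sb. Math. 194 (2003), 1301--1330.

\bibitem[Mo]{Mo} J.~Mostovoy: {\em A complete invariant for doodles on a
2-sphere}, Communications in Mathematics 31 (2023), no.~3; arXiv:2401.09598.

\end{thebibliography}
\end{document}
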